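\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(l)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\Bb}{\overline{B}}

\begin{document}
\title[Decomposing rings of modular forms]{Decomposing rings of modular forms via Weierstra{\ss} equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Meier describes the $l$-local ring of modular forms for a tame congruence subgroup as a module over the forms of level one: it is a sum of shifts of one fixed polynomial ring exactly when all forms of weight $1$ lift from characteristic $l$. We give a short proof that writes down the isomorphism. The construction rests on the transformation formulae for Weierstra{\ss} equations and on Nakayama's lemma, and it needs no structure theory of vector bundles.
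\end{abstract}

\maketitle

\section{Introduction}
The modular forms for a congruence subgroup $\Gamma$ with coefficients in a ring $R$ make up a graded ring $M_*(\Gamma;R)$. Presentations of this ring become unwieldy as the level grows. Its structure as a module over the ring $M_*^R$ of forms of level one is much more regular. Over $\mathbb{C}$ the module is free, by the free module theorem for vector-valued modular forms \cite{MM10, CF17}. Meier \cite{Mei22} extended this to all fields whose characteristic does not divide the level, and he determined what remains true over $\Zl$. This article gives a short proof of his integral theorem.

Fix an integer $n\geq 2$, a prime $l\nmid n$ and one of the groups $\Gamma_1(n)$, $\Gamma(n)$ and $\Gamma_0(n)$, denoted by $\Gamma$. The first two groups always count as \emph{tame} at $l$, and $\Gamma_0(n)$ does so if $l\nmid\gcd(6,\phi(n))$.

\begin{thm}[{\cite[Theorem 1.3]{Mei22}}]\label{thm:main}
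Suppose that $\Gamma$ is tame at $l$, and consider the condition
\[
\text{the reduction map }M_1(\Gamma;\Zl)\to M_1(\Gamma;\F_l)\text{ is surjective.}\tag{L}
\]
Regard $M_*(\Gamma;\Zl)$ as a graded module over $M_*^{\Zl}$.
\begin{enumerate}
\item It is free if and only if $l\geq 5$ and \textup{(L)} holds.
\item For $l=3$, it is a direct sum of shifts of $M_*(\Gamma_1(2);\Z_{(3)})\cong\Z_{(3)}[b_2,b_4]$ if and only if \textup{(L)} holds.
\item For $l=2$, it is a direct sum of shifts of $M_*(\Gamma_1(3);\Z_{(2)})\cong\Z_{(2)}[a_1,a_3]$ if and only if \textup{(L)} holds.
\end{enumerate}
\end{thm}

The hard part is the existence of the decompositions at the primes $2$ and $3$. Meier deduces it from a splitting of vector bundles on the compactified moduli stack of elliptic curves. Over a field, he combines a Krull--Schmidt theorem with an indecomposability result, with Mathew's extensions describing the bundles of level $2$ and $3$, and with a lift of the Hasse invariant built from Eisenstein series. He then passes to $\Zl$ by a splitting criterion for bundles on weighted projective lines over normal rings. His results on bundles are also the input for topological splittings \cite{MeiTop}, and we know of no second proof of Theorem \ref{thm:main} in the literature. The proof below uses none of these tools. It works with the graded rings themselves and makes no claim about the bundles.

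The idea is easiest to see for $l=3$. Put $B=M_*(\Gamma;\Z_{(3)})$. If (L) holds, the universal curve has an equation $y^2=4x^3+b_2x^2+2b_4x+b_6$ with coefficients in $B$. As $b_2$ and $b_4$ have no common zero modulo $3$, the ring $B$ is free over $\Z_{(3)}[b_2,b_4]$. This is not yet the theorem, because that subring need not contain $c_6$ or $\Delta$. So we adjoin a root $r$ of the cubic and move it to the origin. Now every form of level one is a polynomial in the new coefficients $b_2'$ and $b_4'$. Taking the coefficient of $1$ in the basis $1,r,r^2$ leads back to $B$, and this operation is linear over the forms of level one. Since
\[
b_2'\equiv b_2\quad\text{and}\quad b_4'\equiv b_4+rb_2 \pmod 3,
\]
the whole procedure changes a $\Z_{(3)}$-basis of $B$ by a matrix that is unitriangular modulo $3$. The result is again a basis, and this basis exhibits the decomposition. For $l=2$, a flex of the curve takes the place of the root.

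Several ingredients have appeared before. The rings obtained by adjoining a root or a flex describe known flat covers of the moduli stack of cubic curves; see \cite[Section 7]{Bau08} and \cite[Sections 3 and 4]{Mat16}, where the idea is traced to Hopkins. Meier's proof also passes to these covers. Weierstra{\ss} equations with holomorphic coefficients were constructed for $\Gamma_1(n)$ in \cite[Theorem 1.1]{MO20}. The link between freeness and regular sequences is familiar over $\mathbb{C}$ \cite{Got19}, and our arguments for the necessity of the conditions are shortened versions of those in \cite[Section 5.3]{Mei22}. The new step is the return to $B$ together with the triangularity. In its shape it resembles the proof of the freeness theorem of Milnor and Moore \cite[Section 4]{MM65}.

Section \ref{sec:background} recalls the classical facts we need. The decomposition is constructed in Section \ref{sec:construction}. In Section \ref{sec:consequences} we deduce Theorem \ref{thm:main}, and we recover as by-products the freeness over fields and the formulae for the shifts.

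\subsection*{Conventions}
Gradings are by weight, and $|f|$ is the weight of a homogeneous element $f$. Maps of graded modules preserve weights. We write $N[-d]$ for the module $N$ with all weights raised by $d$. References to \cite{Mei22} follow the arXiv version.

\section{Preliminaries on modular curves}\label{sec:background}
Nothing in this section is new.

\subsection{Definitions and examples}
Let $\MMb_{ell}$ be the compactified moduli stack of elliptic curves. We denote its Hodge line bundle, and every pullback of it, by $\omega$. Let $\MMb(\Gamma)$ be the normalization of $\MMb_{ell,\Z[1/n]}$ in the stack of elliptic curves with a point of order $n$, a basis of the $n$-torsion or a cyclic subgroup of order $n$, respectively.\footnote{For $\Gamma(n)$ we do not fix the Weil pairing, as $\Zl$ has no primitive $n$-th root of unity for $n\geq 3$. Thus $M_*(\Gamma(n);\Zl)$ is the ring of forms on the geometrically connected curve over $\Zl[\zeta_n]$. The proof applies unchanged to the model classifying symplectic isomorphisms $\mu_n\times\Z/n\cong E[n]$.} It is finite over $\MMb_{ell,\Z[1/n]}$, and it is a smooth proper Deligne--Mumford stack of relative dimension $1$ over $\Z[\frac1n]$ \cite[IV.3]{DR73}. By definition,
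\[
M_k(\Gamma;R)=H^0(\MMb(\Gamma)_R;\omega^{\otimes k}).
\]
If $R$ is a field or $\Zl$, this is a free $R$-module of finite rank. It vanishes for $k<0$, since $\omega$ has positive degree on each component of each fiber. By flatness, reduction embeds $M_*(\Gamma;\Zl)/l$ into $M_*(\Gamma;\F_l)$.

We use the formulae of \cite[\S 1]{Del75} and \cite[III.1]{Sil09}. \'Etale locally, the universal curve over $\MMb_{ell}$ has a Weierstra{\ss} equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i$ is a section of $\omega^{\otimes i}$. The other such equations arise from the substitutions $x=x'+r$, $y=y'+sx'+t$, with $r,s,t$ of weights $2,1,3$. Their coefficients are
\begin{equation}\label{eq:a}
\begin{aligned}
a_1'&=a_1+2s,\\
a_2'&=a_2-sa_1+3r-s^2,\\
a_3'&=a_3+ra_1+2t,\\
a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st,\\
a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rta_1.
\end{aligned}
\end{equation}
The quantities $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$ and $b_6=a_3^2+4a_6$ transform by
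\begin{equation}\label{eq:b}
b_2'=b_2+12r,\qquad b_4'=b_4+rb_2+6r^2,\qquad b_6'=b_6+2rb_4+r^2b_2+4r^3.
\end{equation}
The expression $b_8=\frac14(b_2b_6-b_4^2)$ is an integral polynomial in the $a_i$. The polynomials
\begin{equation}\label{eq:c}
\begin{gathered}
c_4=b_2^2-24b_4,\qquad c_6=-b_2^3+36b_2b_4-216b_6,\\
\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6
\end{gathered}
\end{equation}
are invariant under all substitutions, and by \cite[Proposition 6.1]{Del75} we have
\[
M:=M_*^{\Zl}=\Zl[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta).
\]
The forms $c_4$ and $\Delta$ have no common zero on $\MMb_{ell}$. Over a field $K$, the form $c_4$ vanishes only at the finitely many points of the smooth curve $\MMb(\Gamma)_K$ with $j=0$. Hence $c_4$ is a non-zerodivisor in $M_*(\Gamma;K)$.

\begin{examples}\label{exa:P}
Let $P$ be the $M$-algebra $M_*(\Gamma_1(3);\Z_{(2)})$ if $l=2$, let it be $M_*(\Gamma_1(2);\Z_{(3)})$ if $l=3$, and let it be $M$ if $l\geq 5$. In each case $P$ is a polynomial ring $\Zl[U,V]$. For $l\geq5$ we take $(U,V)=(c_4,c_6)$. For $l=2$ and $l=3$, the map $M\to P$ evaluates a form on the normal form
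\[
y^2+Uxy+Vy=x^3\qquad\text{or}\qquad y^2=x^3+\tfrac14Ux^2+\tfrac12Vx,
\]
respectively; see \cite[Proposition 4.5]{HM17} and \cite[Section 1.3]{Beh06}. In other words, it substitutes $(a_1,a_2,a_3,a_4,a_6)=(U,0,V,0,0)$ if $l=2$ and $(b_2,b_4,b_6)=(U,V,0)$ if $l=3$. From \eqref{eq:c} we get the following values in $P/l=\F_l[U,V]$.
\[
\begin{array}{c|c|c|c}
l&(|U|,|V|)&c_4&\Delta\\ \hline
2&(1,3)&U^4&V^3(U^3+V)\\
3&(2,4)&U^2&V^2(U^2+V)\\
\geq 5&(4,6)&U&(U^3-V^2)/1728
\end{array}
\]
In particular, $c_4$ and $\Delta$ are coprime in $P/l$.
\end{examples}

\subsection{Lifting in weights other than $1$}
The next lemma is the base change theorem of Katz \cite[Sections 1.7 and 1.8]{Kat73}, adapted to our groups. It is the only place where tameness is used.

\begin{lemma}\label{lem:lift}
If $\Gamma$ is tame at $l$, then $M_k(\Gamma;\Zl)\to M_k(\Gamma;\F_l)$ is surjective for all $k\neq1$.
\end{lemma}
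\begin{proof}
There is an $m\geq3$ such that $l$ divides neither $m$ nor the order of $G=\Gamma/(\Gamma\cap\Gamma(m))$. If $l\geq5$, take $m=3$, so that $|G|$ divides $24$. If $l\leq3$ and $n\geq3$, take $m=n$, so that $|G|$ is $n$, $1$ or $n\phi(n)$ for $\Gamma_1(n)$, $\Gamma(n)$ or $\Gamma_0(n)$. If $l=3$ and $n=2$, take $m=4$, so that $|G|$ divides $16$.

By faithfully flat base change we may replace $\Zl$ by the Witt ring $W$ of $\overline{\F}_l$, and then treat each connected component $Z$ of $\MMb(\Gamma)_W$ separately. Let $Y\to Z$ be the connected compactified modular curve for $\Gamma\cap\Gamma(m)$. This map is finite, and it is a $G$-torsor away from the cusps. An invariant form on $Y$ therefore descends away from the cusps, and the resulting form has no poles because its pullback has none. So the forms on $Z$ are the $G$-invariant forms on $Y$, both over $W$ and over $\overline{\F}_l$. As we can average over $G$, it suffices to lift forms on $Y$.

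Since $m\geq3$, the curve $Y$ is a smooth projective $W$-scheme, and the Kodaira--Spencer map is an isomorphism $\omega^{\otimes2}\cong\Omega^1_{Y/W}(\mathrm{cusps})$ \cite[IV.2.9, IV.3.4 and VI.4.5]{DR73}. The special fiber $Y_0$ is connected, so its forms of weight $k\leq0$ are constants or zero, and they lift. For $k\geq2$ we have $\deg\omega^{\otimes k}>\deg\Omega^1_{Y_0}$ and thus $H^1(Y_0;\omega^{\otimes k})=0$. The long exact sequence for multiplication by $l$ and Nakayama's lemma give $H^1(Y;\omega^{\otimes k})=0$. The same sequence now shows that every form of weight $k$ lifts.
\end{proof}

\section{The construction of the decomposition}\label{sec:construction}
From now on we write $B=M_*(\Gamma;\Zl)$. This section proves the following statement, in which $\Gamma$ need not be tame.

\begin{thm}\label{thm:dec}
Suppose that $B/l=M_*(\Gamma;\F_l)$. Then there are an $M$-linear map $\theta\colon P\to B$ and homogeneous elements $e_\alpha\in B$ such that
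\[
\Phi\colon\bigoplus_\alpha P[-|e_\alpha|]\to B,\qquad (p_\alpha)\mapsto\sum_\alpha\theta(p_\alpha)e_\alpha
\]
is an isomorphism of graded $M$-modules.
\end{thm}

\subsection{Bases over a field}
We begin with the criterion that will show $\Phi$ to be bijective.

\begin{lemma}\label{lem:basis}
Let $K$ be a field in which $n$ is invertible and put $\Bb=M_*(\Gamma;K)$. Let $u,v\in\Bb$ be forms of positive weight such that $c_4$ is a power of $u$ and $\Delta\in(u,v)$. Let the $e_\alpha$ be homogeneous elements representing a $K$-basis of $\Bb/(u,v)$. For $i,j\geq0$, let $w_{ij}$ be any form of weight $|u^iv^j|$ with
\[
w_{ij}\equiv u^iv^j \pmod{u^{i+1}}.
\]
Then the products $w_{ij}e_\alpha$ are a $K$-basis of $\Bb$.
\end{lemma}
\begin{proof}
The form $u$ is a non-zerodivisor because $c_4$ is one. Moreover, $u$ and $v$ have no common zero because $c_4$ and $\Delta$ have none. If $vf=uh$, the sections $f/u$ on $\{u\neq0\}$ and $h/v$ on $\{v\neq0\}$ therefore glue to a modular form, and so $f\in u\Bb$. Thus $v$ is a non-zerodivisor on $\Bb/u$.

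The filtrations by powers of $u$ and of $v$ are finite in each weight. Filtering $\Bb/u$ by powers of $v$ shows that the $v^je_\alpha$ are a basis of $\Bb/u$. For fixed $i$, the $u^iv^je_\alpha$ are then a basis of $u^i\Bb/u^{i+1}\Bb$. The elements $w_{ij}e_\alpha$ lie in $u^i\Bb$ and represent these same classes.
\end{proof}

\subsection{A global Weierstra{\ss} equation}
For the rest of this section we assume that $B/l=M_*(\Gamma;\F_l)$.

\begin{lemma}\label{lem:weierstrass}
There are forms $a_1,a_2,a_3,a_4,a_6\in B$ that are, locally on $\MMb(\Gamma)_{\Zl}$, the coefficients of a Weierstra{\ss} equation for the curve pulled back from $\MMb_{ell}$.
\end{lemma}
\begin{proof}
For $p=2$ and $p=3$, every global section of $\omega^{\otimes k}/p$ lifts to $B$. This is our assumption if $p=l$, and otherwise the sheaf is zero.

Choose equations on an \'etale cover by affine schemes. On overlaps they differ by substitutions $(r,s,t)$. By \eqref{eq:a}, the local coefficients $a_1$ glue to a section of $\omega/2$. Lift it to $B$, and change each local equation by a suitable $s$ so that its $a_1$ equals this lift. On overlaps we now have $2s=0$, and hence $s=0$ by flatness.

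It follows that the $a_2$ glue modulo $3$. Lifting again and changing each equation by a suitable $r$, we make the $a_2$ agree, which forces $r=0$ on overlaps. Then the $a_3$ glue modulo $2$. We make them agree in the same way by suitable choices of $t$, which forces $t=0$ on overlaps. All transitions are now trivial, so $a_4$ and $a_6$ glue as well.
\end{proof}

Fix such forms $a_i$. The identities \eqref{eq:c} then hold in $B$. For $l\leq3$ we adjoin a substitution that leads to the normal form of Examples \ref{exa:P}. With the polynomials from \eqref{eq:a} and \eqref{eq:b}, this gives the graded $B$-algebra
\[
C=\begin{cases}
B[r,s,t]/(a_2',a_4',a_6')&\text{if }l=2,\\
B[r]/(b_6')&\text{if }l=3.
\end{cases}
\]
The following fact is known (see \cite[Section 3.3]{Mat16} for $l=2$), and we include a direct proof.

\begin{lemma}\label{lem:free}
The $B$-module $C$ has a homogeneous basis containing $1$.
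\end{lemma}
\begin{proof}
For $l=3$, the polynomial $b_6'$ is a cubic in $r$ with invertible leading coefficient, so $1,r,r^2$ is a basis.

Let $l=2$. Modulo the ideal $I=2B+B_{>0}$, the polynomials $a_2',a_4',a_6'$ become $r+s^2$, $r^2$ and $r^3+t^2$. In the tower of polynomial rings
\[
\F_2[r+s^2,\,r^2,\,r^3+t^2]\subset\F_2[r+s^2,\,r,\,r^3+t^2]=\F_2[r,s^2,t^2]\subset\F_2[r,s,t],
\]
the first step has the basis $1,r$ and the second has the basis $1,s,t,st$. Consider the products $\mu\,(a_2')^i(a_4')^j(a_6')^k$, where $\mu$ runs through the eight squarefree monomials in $r,s,t$. By the tower, they reduce modulo $I$ to a basis of the graded free $B$-module $B[r,s,t]$. Each weight of this module is finite over $\Z_{(2)}$, so the graded Nakayama lemma shows that they are a $B$-basis. Thus $B[r,s,t]$ is free on the $\mu$ over the polynomial ring $B[a_2',a_4',a_6']$, and $C$ is free on the $\mu$ over $B$.
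\end{proof}

\subsection{The integral decomposition}
\begin{proof}[Proof of Theorem \ref{thm:dec}]
Define $u,v\in B$ by
\[
(u,v)=\begin{cases}(a_1,a_3)&\text{if }l=2,\\ (b_2,b_4)&\text{if }l=3,\\ (c_4,c_6)&\text{if }l\geq5.\end{cases}
\]
In $B/l$, the form $c_4$ is a power of $u$ and $\Delta$ lies in $(u,v)$. This follows from \eqref{eq:c} for $l\leq 3$ and from $1728\Delta=c_4^3-c_6^2$ for $l\geq5$. We will construct an $M$-linear map $\theta\colon P\to B$ with
\begin{equation}\label{eq:triangular}
\theta(U^iV^j)\equiv u^iv^j\pmod{(l,u^{i+1})}\qquad\text{for all }i,j\geq0.
\end{equation}
This suffices. Indeed, choose homogeneous $e_\alpha\in B$ representing an $\F_l$-basis of $B/(l,u,v)$. By Lemma \ref{lem:basis}, the elements $\theta(U^iV^j)e_\alpha$ reduce to a basis of $B/l=M_*(\Gamma;\F_l)$, so $\Phi$ is bijective modulo $l$. In each weight $\Phi$ is a map between free $\Zl$-modules of finite rank, and hence it is bijective.

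For $l\geq5$, let $\theta$ be the structure map $P=M\to B$. For $l\leq3$, let $\iota\colon P\to C$ be the map of $\Zl$-algebras sending $(U,V)$ to $(a_1',a_3')$ if $l=2$ and to $(b_2',b_4')$ if $l=3$. This is a map of $M$-algebras. To see this for $l=2$, write an element of $M$ as an invariant polynomial $F$ in the Weierstra{\ss} coefficients. In $C$ we have
\[
\iota\bigl(F(U,0,V,0,0)\bigr)=F(a_1',a_2',a_3',a_4',a_6')=F(a_1,a_2,a_3,a_4,a_6).
\]
For $l=3$, write it as an invariant polynomial $F$ in $b_2,b_4,b_6$, and use in the same way that $\iota(F(U,V,0))=F(b_2',b_4',b_6')=F(b_2,b_4,b_6)$.

Let $\rho\colon C\to B$ take the coefficient of $1$ in the basis of Lemma \ref{lem:free}. It is $B$-linear and restricts to the identity on $B$. Hence
\[
\theta=\rho\circ\iota
\]
is $M$-linear. At both primes, the formulae \eqref{eq:a} and \eqref{eq:b} give
\[
\iota(U)\equiv u\quad\text{and}\quad\iota(V)\equiv v+ru\pmod{lC}.
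\]
Thus $\iota(U^iV^j)-u^iv^j$ lies in $lC+u^{i+1}C$. Applying $\rho$ yields \eqref{eq:triangular}.
\end{proof}

\begin{example}
Let $l=3$. Up to weight $4$, the map $\theta$ just replaces $U$ and $V$ by $b_2$ and $b_4$. The first corrections occur in weight $6$. From $\rho(r^3)=-\frac14b_6$ we get
\[
\theta(UV)=b_2b_4-18b_6\qquad\text{and}\qquad\theta(U^3)=b_2^3-432b_6.
\]
So $\theta(-U^3+36UV)=-b_2^3+36b_2b_4-216b_6=c_6$, as linearity over $M$ demands.
\end{example}

\section{Consequences for the module structure}\label{sec:consequences}

\subsection{The integral theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By the definition of $P$, we have to show that $B$ is a direct sum of shifts of $P$ if and only if (L) holds, and that $B$ is never free over $M$ for $l\leq3$.

If (L) holds, then $B/l=M_*(\Gamma;\F_l)$ by Lemma \ref{lem:lift}, and Theorem \ref{thm:dec} provides the decomposition.

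Conversely, suppose that $B$ is a direct sum of shifts of $P$. As $c_4$ and $\Delta$ are coprime in the polynomial ring $P/l$, an equation $\Delta x=c_4y$ in $B/l$ implies that $x\in c_4(B/l)$. Let $f\in M_1(\Gamma;\F_l)$. The forms $x=c_4f$ and $y=\Delta f$ lie in $B/l$ by Lemma \ref{lem:lift}, and they satisfy this equation. Hence $c_4f=c_4h$ for some $h\in B/l$. Since $c_4$ is a non-zerodivisor in $M_*(\Gamma;\F_l)$, we get $f=h$. This proves (L).

Finally, let $l\leq3$. By \eqref{eq:b}, the local sections $b_2$ glue modulo $l$ to a form of weight $2$ over $\F_l$. Lemma \ref{lem:lift} lifts it to some $b\in B$, and \eqref{eq:c} shows that $c_6\equiv-bc_4\pmod{lB}$. So $c_6$ annihilates $B/(l,c_4)B$. If the nonzero module $B$ were free over $M$, this would force $c_6\in(l,c_4)M$. That is false, because $M_2=0$ and $M_6=\Zl c_6$.
\end{proof}

\subsection{Freeness over a field}
Lemma \ref{lem:basis} also gives Meier's theorem over fields \cite[Theorem 1.1]{Mei22}, with no distinction between tame and non-tame groups.

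\begin{thm}\label{thm:field}
For every field $K$ in which $n$ is invertible, $M_*(\Gamma;K)$ is a graded free $M_*^K$-module. Put $d=[SL_2(\Z):\Gamma]$. Each geometric component of $\MMb(\Gamma)_K$ contributes $d/2$ to the rank if $K$ has characteristic $2$ and $-1\notin\Gamma$, and it contributes $d$ otherwise.
\end{thm}
\begin{proof}
By \cite[\S 6]{Del75}, the ring $M_*^K$ is a polynomial ring $K[u,v]$. Here $(u,v)$ is $(a_1,\Delta)$ in characteristic $2$, it is $(b_2,\Delta)$ in characteristic $3$, and it is $(c_4,c_6)$ otherwise. Lemma \ref{lem:basis} with $w_{ij}=u^iv^j$ shows freeness.

To find the rank, take $K$ algebraically closed, restrict to one component, and invert all nonzero homogeneous elements of $M_*^K$. Forms of level one can clear any pole, so both rings turn into the rings of all rational sections of the powers of $\omega$. In weight $0$ we obtain an extension of function fields, of degree $d$ if $-1\in\Gamma$ and of degree $d/2$ otherwise. The rational sections of $\omega^{\otimes k}$ have dimension $1$ over the function field if the generic automorphisms act trivially on $\omega^{\otimes k}$, and they vanish if not. They thus vanish exactly when $k$ is odd, the group contains $-1$ and the characteristic is not $2$. Comparing $\Gamma$ with $SL_2(\Z)$ gives the stated rank.
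\end{proof}

\begin{remark}
The arXiv version of \cite{Mei22} gives the rank $d/2$ in characteristic $2$ also for $\Gamma_0(n)$, where the correct value is $d$. For instance, $M_*(\Gamma_0(3);\F_2)=\F_2[a_1,a_3]$ has rank $4=d$ over $\F_2[a_1,\Delta]$.
\end{remark}

\subsection{Computing the shifts}
The construction identifies the shifts as the weights of a basis of $B/(l,u,v)$. This explains the formulae of \cite[Section 4]{Mei22}.

\begin{cor}
The sum in Theorem \ref{thm:dec} is finite. Let $m_k$ be the rank of $M_k(\Gamma;\Zl)$, and let $(a,b)$ be $(1,3)$, $(2,4)$ or $(4,6)$ according as $l=2$, $l=3$ or $l\geq5$. Then $P[-k]$ occurs with multiplicity
\[
m_k-m_{k-a}-m_{k-b}+m_{k-a-b}.
\]
\end{cor}
\begin{proof}
The space $B/(l,u,v)$ is a quotient of $M_*(\Gamma;\F_l)/(c_4,\Delta)$, which has finite dimension by Theorem \ref{thm:field}. For the multiplicities, compare coefficients in the identity of Hilbert series
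\[
\sum_\alpha T^{|e_\alpha|}=(1-T^a)(1-T^b)\sum_km_kT^k.\qedhere
\]
\end{proof}

\begin{thebibliography}{MM65}

\bibitem[Bau08]{Bau08}
T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008), 11--40.

\bibitem[Beh06]{Beh06}
M.~Behrens, \emph{A modular description of the $K(2)$-local sphere at the prime $3$}, Topology \textbf{45} (2006), 343--402.

\bibitem[CF17]{CF17}
L.~Candelori and C.~Franc, \emph{Vector valued modular forms and the modular orbifold of elliptic curves}, Int. J. Number Theory \textbf{13} (2017), 39--63.

\bibitem[Del75]{Del75}
P.~Deligne, \emph{Courbes elliptiques: formulaire (d'apr\`es J.~Tate)}, Modular functions of one variable IV, Lecture Notes in Math. 476, Springer, 1975, 53--73.

\bibitem[DR73]{DR73}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

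\bibitem[Got19]{Got19}
R.~Gottesman, \emph{The module of vector-valued modular forms is Cohen--Macaulay}, arXiv:1904.08033.

\bibitem[HM17]{HM17}
M.~A.~Hill and L.~Meier, \emph{The $C_2$-spectrum $\mathrm{Tmf}_1(3)$ and its invertible modules}, Algebr. Geom. Topol. \textbf{17} (2017), 1953--2011.

\bibitem[Kat73]{Kat73}
N.~M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[MM10]{MM10}
C.~Marks and G.~Mason, \emph{Structure of the module of vector-valued modular forms}, J. Lond. Math. Soc. (2) \textbf{82} (2010), 32--48.

\bibitem[Mat16]{Mat16}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29; arXiv:1305.6100.

\bibitem[Mei18]{MeiTop}
L.~Meier, \emph{Topological modular forms with level structure: Decompositions and duality}, arXiv:1806.06709.

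\bibitem[Mei22]{Mei22}
L.~Meier, \emph{Additive decompositions for rings of modular forms}, Doc. Math. \textbf{27} (2022), 427--488; arXiv:1710.03461.

\bibitem[MO20]{MO20}
L.~Meier and V.~Ozornova, \emph{Rings of modular forms and a splitting of $\mathrm{TMF}_0(7)$}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~7.

\bibitem[MM65]{MM65}
J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[Sil09]{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate Texts in Mathematics 106, Springer, 2009.

\end{thebibliography}
\end{document}
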